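\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ndef}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cy}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\J}{\mathrm J}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KR}{\mathrm{KR}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
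\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\title{\textbf{Nonnegative functions are Jacobians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for $\det \D u=f$ for every nonnegative $f\in L^p$, $1<p\le\infty$, with the correct total mass. No lower bound is assumed: $f$ may, for instance, be a multiple of the indicator function of an arbitrary set of positive measure. The solution is continuous and lies in $W^{1,q}$ for all $q<p$. By known counterexamples the sign condition cannot be dropped and, for $p\ge n$, no exponent $q>p$ is possible.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded, connected open set with smooth boundary. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:jac}
\begin{cases}\det\D u=f&\text{in }\Omega,\\ u=\id&\text{on }\partial\Omega,\end{cases}
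\end{equation}
for integrable data which satisfy only
\begin{equation}\label{eq:data}
f\ge0\qquad\text{and}\qquad\int_\Omega f\dd x=|\Omega|.
\end{equation}
A solution is a deformation which spreads the mass $f\dd x$ uniformly over $\Omega$. In particular it has to collapse the set $\{f=0\}$, which may be any measurable set that is not of full measure.

For positive H\"older continuous data the problem was solved by \textsc{Moser} \cite{Moser} and \textsc{Dacorogna}--\textsc{Moser} \cite{DM}, and for $C^1$ data of any sign by \textsc{Cupini}--\textsc{Dacorogna}--\textsc{Kneuss} \cite{CDK}. For measurable data the basic problem, which goes back to \textsc{Ye} \cite{Ye}, is the following.

\begin{question}\label{qu}
Let $f\in L^p(\Omega)$ satisfy \eqref{eq:data}. For which $q$, if any, does \eqref{eq:jac} have a solution in $W^{1,q}(\Omega,\R^n)$?
\end{question}

When $q<n$ one asks that the equation also hold in the sense of distributions. Pointwise solutions always exist in this range \cite{KRW}, but they need not transport any mass.

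Three obstructions are known. \textsc{Burago}--\textsc{Kleiner} \cite{BK} and \textsc{McMullen} \cite{McM} excluded $q=\infty$, even for continuous positive data. \textsc{Guerra}--\textsc{Koch}--\textsc{Lindberg} \cite{GKL} proved that, on uniformly convex domains, a generic $f\in L^p$ with $f\ge c>0$ admits no solution with $q>p$ and $q\ge n$. Finally, \textsc{Suragan} \cite{Sur} recently found a continuous, sign-changing function which is not even locally the Jacobian of a $W^{1,n}$ map. This settled in the negative the surjectivity problems of \textsc{Coifman}--\textsc{Lions}--\textsc{Meyer}--\textsc{Semmes} \cite{CLMS} and \textsc{Iwaniec} \cite{Iwa}.

Existence results are much scarcer. \textsc{Rivi\`ere}--\textsc{Ye} \cite{RY} built H\"older continuous weak solutions for data bounded above and away from zero. \textsc{Fischer}--\textsc{Kneuss} \cite{FK} solved the planar \emph{inequality} $\det\D u\ge f$ for $q<(p+1)/2$, and they point out that for the equation it is open, for every $p\le\infty$, whether any $q\ge1$ is admissible. We answer Question \ref{qu} up to the endpoint $q=p$.

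\begin{mainthm}
Let $1<p\le\infty$ and let $f\in L^p(\Omega)$ satisfy \eqref{eq:data}. Then \eqref{eq:jac} has a solution
$$u\in C^0(\overline\Omega,\overline\Omega)\cap\bigcap_{1\le q<p}W^{1,q}(\Omega,\R^n),\qquad \|\D u\|_{L^q}\le C(\Omega,p,q,\|f\|_{L^p}).$$
The equation holds almost everywhere and in the sense of distributions, and $\int_{u^{-1}(E)}f\dd x=|E|$ for all Borel sets $E\subset\overline\Omega$. Moreover, $u$ is a uniform limit of bi-Lipschitz homeomorphisms.
\end{mainthm}

Each of the three obstructions shows that the theorem is sharp in one respect. For $p=\infty$ the range of exponents is optimal, for $n\le p<\infty$ only $q=p$ could be added to it, and the hypothesis $f\ge0$ cannot be removed. We do not reach $q=p$, which is the subject of \cite[Question 1.2]{GKL}. On the whole space we obtain:

\begin{cor}\label{cor}
Let $1<p\le\infty$. Every nonnegative $f\in L^p_{\rm loc}(\R^n)$ is the Jacobian of a map $u\in\bigcap_{q<p}W^{1,q}_{\rm loc}(\R^n,\R^n)$. If $f$ has compact support, one can have $\D u\in L^q(\R^n)$ for $n<q<p$.
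\end{cor}

Thus the counterexample in \cite{Sur} is caused by the change of sign, and not by the vanishing of the datum. The corollary applies to the indicator function of any measurable set; convex sets were treated in \cite{Jana}. It follows that a bounded measurable set can be rearranged onto a ball, \emph{preserving measure}, by a map which is H\"older continuous with every exponent below one. This may be compared with \textsc{G\'asp\'ar}'s solution \cite{Gas} of Laczkovich's problem, where the map is Lipschitz but its Jacobian is not prescribed. Note also that convex solutions of the Monge--Amp\`ere equation with a bounded nonnegative right-hand side need not be in $W^{2,1}$ \cite{Moo}.

We now outline the proof. Think of the last variable as time. The map $(x',\int_0^tf(x',s)\dd s)$ solves the equation formally, but it has no derivatives in $x'$. We therefore first \emph{stir} the density, using maps which are bi-Lipschitz in $x'$ but may be fast in $t$. In Section \ref{sec:stir} we show that a stirring with random velocities makes the primitive Lipschitz, up to a small error in $L^1$. The speed is essentially controlled by $f$, so that we never divide by the density. However degenerate $f$ is, in the target the error is a small perturbation of the constant density. It can be removed there, outside a small open set, by a bi-Lipschitz map (Section \ref{sec:pert}). A second stirring, across the Whitney balls of that set, restores the accuracy needed to start again (Section \ref{sec:approx}). The exceptional set is halved at each step while the constants grow only polynomially, so the scheme converges (Section \ref{sec:proof}).

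The Fourier estimate in Section \ref{sec:stir} is a form of velocity averaging \cite{GLPS}. The idea of iterating nonlinear approximate solutions is familiar from the work of \textsc{Bourgain}--\textsc{Brezis} \cite{BB} on the divergence equation.

\section{Notation and background results}

We put $d=n-1$ and write $x=(x',t)$, $\nabla'=\nabla_{x'}$, $\dot w=\partial_tw$ and $\J u=\det\D u$. A bi-Lipschitz map of the form $\xi(x',t)=(\xi_t(x'),t)$ is called \emph{horizontal}, and $\dot\xi=\partial_t\xi_t$. The density of the push-forward of $F\dd x$ by $T$ is $T_*F$, and $\mathcal M$ is the centred maximal operator. We set
$$\|w\|_{C^{0,1}}=\sup|w|+\Lip w,\qquad \|g\|_{\KR}=\sup\Big\{\int g\varphi:\Lip\varphi\le1\Big\}\quad\text{if }\int g=0 .$$
The constants $C,c$, which may appear in exponents, depend only on $n$ and on their subscripts. Both $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$. A parameter is \emph{small} if it is positive and less than a suitable dimensional constant.

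\subsection{Four standard tools}

\begin{lemma}\label{lem:div}
Let $P$ be a unit cube and let $g\in L^1(P)$ have mean zero. Then $g=\dv X$ in $\R^n$, with $g$ and $X$ extended by zero outside $P$, where $X$ can be chosen to have any one of the following properties:
\begin{enumerate}
\item $\|X\|_1\le2\|g\|_\KR\lesssim\|g\|_1$;
\item if $g\in L^2$, then $X\in W^{1,2}_0(P)$ and $\|\D X\|_2\lesssim\|g\|_2$;
\item if $g\in C^2_c(P)$, then $X\in C^2_c(P)$ and $\|X\|_{C^2}\lesssim\|g\|_{C^2}$.
\end{enumerate}
\end{lemma}

Part (ii) is Bogovski\u\i's theorem \cite[\S III.3]{Galdi}. Integrating in one variable at a time gives (iii), as well as an integrable solution in general. Then (i) follows from the Hahn--Banach theorem, because the bounded fields which annihilate all solutions of $\dv X=0$ are gradients of Lipschitz functions. For the same reason (i) holds, up to a constant, on $\Sp^{n-1}\times[0,1]$.

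\begin{lemma}[Lipschitz truncation \cite{AF,DMS}]\label{lem:trunc}
Let $w$ be a $W^{1,2}$ function on a flat torus, or let $w\in W^{1,2}_0(P)$ for a cube $P$. For $\lambda>0$ there is a Lipschitz function $w^\lambda$ of the same class such that $|\nabla w^\lambda|\lesssim\lambda$ and $w^\lambda=w$ a.e.\ outside $E=\{\mathcal M|\nabla w|>\lambda\}$. Consequently
$$|E|\lesssim\lambda^{-2}\|\nabla w\|_2^2,\qquad\|\nabla w^\lambda\|_2\lesssim\|\nabla w\|_2,\qquad\|\nabla(w-w^\lambda)\|_1\lesssim\lambda^{-1}\|\nabla w\|_2^2,$$
and $\int_{B(y,s)}|w-w^\lambda|\lesssim\lambda s^{n+1}$ for a.e.\ $y\notin E$ and all $s>0$. The constants do not depend on the periods of the torus.
\end{lemma}

\begin{lemma}[Lov\'asz local lemma \cite{EL}]\label{lem:LLL}
Consider finitely many events of probability at most $1/(4m)$, each of which is independent of the family of all the others with at most $m\ge1$ exceptions. Then, with positive probability, none of them occurs.
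\end{lemma}

\begin{thm}[Weak continuity of minors {\cite[\S3.3.2]{GMS}}]\label{thm:minors}
Let $u_k\colon\Omega\to\R^n$ be Lipschitz maps converging uniformly to $u$, and suppose that the minors of $\D u_k$ of all orders are bounded in $L^q$, $1<q<\infty$. Then they converge weakly in $L^q$ to the minors of $\D u$.
\end{thm}

\subsection{Gauges on the cylinder}

Most of the construction takes place on $\Cy=\Sp\times\R\subset\R^{n+1}$, where $\Sp=\Sp^{n-1}$. Differences of points and of tangent vectors are taken in $\R^{n+1}$. We identify a small ball of $\Sp$ with a Euclidean ball through a volume-preserving chart whose differential at the centre is an isometry; all these charts are rotations of a single one. Let $\Cy_0=\Sp\times[0,1]$ and $\Cy_*=\Sp\times(-1,2)$.

For small $\tau$, a \emph{$\tau$-gauge}, or simply a \emph{gauge}, is a $\tau$-Lipschitz function $\ell\colon\Cy\to[0,\tau]$ such that $U=\{\ell>0\}\subset\Cy_*$. Choose a maximal disjoint family of balls $B(y_i,\ell_i/10)$, with $y_i\in U$ and $\ell_i=\ell(y_i)$. The balls $B_i=B(y_i,\ell_i)$ form the \emph{Whitney cover} of $\ell$. The balls $\frac12B_i$ cover $U$. For each of the finitely many dimensional constants $K$ used below, the balls $KB_i$ lie in $U$, have bounded overlap, and $\ell=(1+O(\tau))\ell_i$ on $KB_i$. Fix $\chi_i\in C_c^\infty(2B_i,[0,1])$ with $\chi_i=1$ on $B_i$ and $|\nabla^k\chi_i|\le C_k\ell_i^{-k}$, and put $\psi_i=\chi_i/\sum_j\chi_j$.

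We measure the weak size of $\mu\in L^1(\Cy)$ at the scale $\ell$ by
$$[\mu]_\ell=\inf\Big\{\sup_{y\in U}\frac1{\ell(y)^{n+1}}\int_{B(y,\ell(y))}|Z|\ :\ Z\in L^1,\ \dv Z=\mu,\ Z=0\text{ a.e.\ outside }U\Big\}.$$

\begin{lemma}\label{lem:gauge}
Let $\ell$ be a gauge and let $0<\e\le1$.
\begin{enumerate}
\item If $[\mu]_\ell<\infty$, then $\mu=0$ a.e.\ outside $U$, and $[\mu]_{\lambda\ell}\le\lambda^{-n-1}[\mu]_\ell$ for $0<\lambda\le1$.
\item Suppose that $\mu_i$ has mean zero and is supported in $10B_i$, that $\sum\|\mu_i\|_1<\infty$, and that $\|\mu_i\|_\KR\le\e\ell_i^{n+1}$. Then $[\sum\mu_i]_\ell\lesssim\e$.
\item If $h\ge0$ and $[h-1]_\ell\le1$, then $\int_{KB_i}h\lesssim\ell_i^n$. If moreover a density $\tilde h$ is obtained from $h$ by a transport plan which moves each point $y$ by at most $\e\ell(y)$, then $[\tilde h-h]_\ell\lesssim\e$.
\item If $[\mu]_\ell\le\e$, then $\mu=\sum_i(\psi_i\mu+\beta_i)$, where each summand has mean zero, $\beta_i\in C_c^\infty(10B_i)$ and $|\nabla^k\beta_i|\lesssim\e\ell_i^{-k}$ for $k\le2$.
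\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an almost optimal field for $\mu$. As $\delta\to0$,
$$\int_{\{\ell<\delta\}}|Z|\lesssim\delta\,(1+[\mu]_\ell)\,|\{0<\ell<2\delta\}|=o(\delta).$$
Testing with $\varphi\,(1-\ell/\delta)_+$ gives the first claim in (i), and the second is clear. Part (ii) follows from Lemma \ref{lem:div}(i). The first claim in (iii) is obtained by testing with a cutoff. For the second, split the plan according to the values of $\psi_i$ at the starting point and use (ii). For (iv), the numbers $c_{ij}=\int Z\cdot(\psi_j\nabla\psi_i-\psi_i\nabla\psi_j)$ satisfy $c_{ij}=-c_{ji}=O(\e\ell_i^n)$ and $\sum_jc_{ij}=-\int\psi_i\mu$. Take $\beta_i=\sum_jc_{ij}(\psi_i+\psi_j)/\int(\psi_i+\psi_j)$.
\end{proof}

\section{Stirring a density}\label{sec:stir}

In this section we work in the Euclidean box $R=Q\times(0,L)$, where $Q=(0,1)^d$ and $L\ge3$. Let $R_\theta$ be the set of points of $R$ with $\dist(x',\partial Q)\ge\theta$. For each small $\theta$ fix a smooth probability density $k_\theta$ supported in $[-\theta^2,\theta^2]^d$, at $L^1$ distance at most $\theta$ from the uniform density on that cube, with $\|k_\theta\|_{C^2}\le\theta^{-C}$. Convolutions are taken in $x'$.

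A \emph{stirring} of $R$ consists of a horizontal map $\xi$ and a Lipschitz function $\nu$ on $\R^n$ such that $\xi=\id$ and $\nu=0$ outside $R$. Its error for a density $F$ is
$$\Err_\theta(F;\xi,\nu)=\sup_t\|\xi_t-\id\|_{C^{0,1}}+\|\nabla'\nu\|_\infty+\|\xi_*F-k_\theta*F-\dot\nu\|_1.$$

\begin{prop}\label{prop:stir}
There is a function $\Lambda(\theta,L)$, satisfying $\Lambda(\theta,L)\le C_\beta\,\theta^{-C_\beta}L^\beta$ for every $\beta>0$, with the following property. If $\theta$ is small, $0\le F\le1_{R_{2\theta}}$ and $\int F\le1$, then there is a stirring with
$$\Err_\theta(F;\xi,\nu)\lesssim\theta,\qquad\|\dot\xi\|_\infty+\|\dot\xi\|_1\le\Lambda(\theta,L).$$
\end{prop}

The point is that $L$ may be huge, which is the case where the density is low. Nonetheless the error does not grow with $L$, and $\|\dot\xi\|_1$ barely does. We first prove a version without the bound on $\|\dot\xi\|_1$.

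\begin{lemma}\label{lem:stir}
If $\theta$ is small, $0\le F\le1_{R_\theta}$ and $\int F\le1$, then there is a stirring with $\Err_\theta(F;\xi,\nu)\le C_0\theta$, $|\dot\xi|\lesssim(\theta^{-1}\log L)^4$, and $\J\xi=1$ on $R_\theta$.
\end{lemma}

\begin{proof}
Put $\eta=\theta^2$ and $\Lambda=(\theta^{-1}\log L)^4$. We regard $F$ as a function on $(\R/\Z)^d\times\R/L\Z$, with frequencies $(k,\alpha)\in\Z^d\times L^{-1}\Z$.

\textbf{Step 1: random translations.} Let $\gamma(s)=4|s|-1$ on $[-\frac12,\frac12]$, extended periodically and applied to vectors coordinatewise. Let $\phi\in(\R/\Z)^d$ and $b\in L^{-1}\{1,\dots,\lceil L\Lambda/\eta\rceil\}^d$ be independent and uniformly distributed, and set $\zeta(t)=\eta\gamma(\phi+tb)$. This path is $L$-periodic and $|\dot\zeta|\lesssim\Lambda$. Let $G$ be $F(x'-\zeta(t),t)$ minus the convolution of $F$ with the uniform density on $[-\eta,\eta]^d$, and let $\Pi_\omega$ be the projection onto the frequencies $|\alpha|\le\omega|k|$. We claim that
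\begin{equation}\label{eq:cone}
\E\|\Pi_\omega G\|_2^2\lesssim\omega/\Lambda\qquad\text{for }\omega\ge1/L.
\end{equation}
Write $e^{-2\pi i\eta k\cdot\gamma(s)}=\sum_{m\in\Z^d}c_m(k)e^{2\pi im\cdot s}$, so that $\sum_m|c_m(k)|^2=1$. Then
$$\hat G(k,\alpha)=\sum_{m\ne0}c_m(k)\,e^{2\pi im\cdot\phi}\,\hat F(k,\alpha-m\cdot b),$$
which vanishes for $k=0$. By orthogonality in $\phi$,
$$\E\|\Pi_\omega G\|_2^2=\sum_{k\ne0,\,\alpha}|\hat F(k,\alpha)|^2\sum_{m\ne0}|c_m(k)|^2\,\mathbb P\big(|\alpha+m\cdot b|\le\omega|k|\big).$$
Fixing all coordinates of $b$ except one where $|m_j|$ is largest, we see that the probability is $\lesssim\omega\eta\Lambda^{-1}(1+|k|/|m|)$. As $\|F\|_2\le1$, it remains to check that
$$\sum_{m\ne0}|c_m(k)|^2/|m|\lesssim1/(\eta|k|).$$
Suppose that $k_1$ is the largest coordinate of $k$ in modulus. If $\eta|k_1|\le1$ there is nothing to prove, and the terms with $|m_1|>\eta|k_1|$ always obey the bound. Now $c_m(k)$ is a product of one-dimensional coefficients. If $|m_1|\le\eta|k_1|$, the first of these is $O(1/\eta|k_1|)$, because its phase is piecewise linear with slopes $m_1\pm4\eta k_1$. Hence these $m$ have total weight $\sum|c_m(k)|^2\lesssim1/(\eta|k_1|)$. This proves \eqref{eq:cone}.

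\textbf{Step 2: truncation in each sector.} Let $\omega_j=2^j/L$ for $0\le j\le J$, where $\Lambda\le\omega_J<2\Lambda$. Put $G_{-1}=\Pi_{\omega_0}G$, $G_j=(\Pi_{\omega_{j+1}}-\Pi_{\omega_j})G$ for $0\le j<J$, and $G_J=G-\Pi_{\omega_J}G$. By \eqref{eq:cone} and $\|G\|_2\le2$, we can fix $\phi$ and $b$ so that
$$L\|G_{-1}\|_2^2+\sum_{j=0}^J\omega_j^{-1}\|G_j\|_2^2\lesssim J/\Lambda.$$
For $j\ge0$, division by $2\pi i\alpha$ gives $G_j=\dot\nu_j$ with $\|\nabla'\nu_j\|_2\le\omega_j^{-1}\|G_j\|_2$. Apply Lemma \ref{lem:trunc} to $\nu_j$ in the variables $(x',\omega_jt)$, at the level $\theta^2/J$. We get $\tilde\nu_j$ with $|\nabla'\tilde\nu_j|\lesssim\theta^2/J$ and $\|G_j-\partial_t\tilde\nu_j\|_1\lesssim J\theta^{-2}\omega_j^{-1}\|G_j\|_2^2$. Since $J^2\lesssim\theta^{-1}\log^2L$, the sum $\tilde\nu=\sum_{j\geq0}\tilde\nu_j$ satisfies
$$|\nabla'\tilde\nu|\lesssim\theta^2,\qquad\|G-\partial_t\tilde\nu\|_1\lesssim(J/\Lambda)^{1/2}+J^2/(\theta^2\Lambda)\lesssim\theta.$$
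As $G$ has mean zero in $x'$, we may subtract from $\tilde\nu$ its mean in $x'$. Then also $|\tilde\nu|\lesssim\theta^2$.

\textbf{Step 3: cutoffs.} Take cutoffs $\psi\in C_c^\infty(Q)$ and $\chi\in C_c^\infty(0,L)$, equal to one at distance $\ge\theta/2$ from the boundary, with gradients $O(1/\theta)$. Set $\xi_t(x')=x'+\psi(x')\chi(t)\zeta(t)$ and $\nu=\psi\chi\tilde\nu$. We have $\psi=1$ on the supports of $F$ and $G$, and the times with $\chi\ne1$ carry a mass of at most $\theta$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stir}]
We show by induction that for each $N\ge1$ there is $C_N\ge N$ with the following property. If $0<\e\le\theta/C_N$, $0\le F\le1_{R_{\theta+(N-1)\e}}$ and $\int F\le1$, then there is a stirring with
\begin{equation}\label{eq:ind}
\begin{gathered}
\Err_\theta(F;\xi,\nu)\le C_0\theta+C_N\e,\qquad|\J\xi-1|\le C_N\e\ \text{ on }R_\theta,\\
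\|\dot\xi\|_\infty+L^{-1/N}\|\dot\xi\|_1\le(\e^{-1}\log L)^{C_N}.
\end{gathered}
\end{equation}
The proposition follows by taking $\e=\theta/C_N$ and choosing the best $N$ for the given $\theta$ and $L$.

The case $N=1$ is Lemma \ref{lem:stir}, so let $N\ge2$. We use two remarks. First, discarding a part of $F$ of mass $m$ changes the error by at most $2m$. Second, neither the error nor $\|\dot\xi\|_1$ is affected by a change of time $\mathrm dt^*=w(t)\dd t$, if $F$ is replaced by $F/w$.

\textbf{Step 1: the boxes where $F$ is concentrated.} Let
$$\lambda=L^{1/N},\qquad w(t)=\lambda^{-1}+\int_QF(x',t)\dd x'\in[\lambda^{-1},2].$$
Discard the times at which $\int_0^tw<\e$ or $\int_t^Lw<\e$; they carry mass at most $2\e$. Let $\kappa=\e^{-C}$ with $C$ large, and let $\alpha\in(0,1)$ be chosen later. We use the coordinates $(x',s)$, where $s=\alpha^{-1}\int_0^tw$, and write $|\cdot|_s$ for volume in these coordinates. Extend $g=F/w$ by zero and let $O=\{\mathcal Mg>\kappa\}$. Then
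\begin{equation}\label{eq:O}
|O|_s\lesssim1/(\alpha\kappa).
\end{equation}
As $\int g\dd x'\le1$ for all $s$, averages of $g$ on balls of radius $a$ are $O(a^{-d})$. So $O$ lies within distance $C\kappa^{-1/d}\le\e$ of the support of $g$, and hence in $R_{\theta+(N-2)\e}$.

Let $\Delta=\min\{\dist(\cdot,O^c),\kappa^{-1/d}\}$. Partition $O$ into the maximal cubes $P$ of a translated dyadic grid such that $\operatorname{diam}P\le\inf_P\Delta$. The side $a$ of $P$ is comparable with $\Delta$ on $P$, and so $\fint_Pg\lesssim\kappa$. Translate the grid uniformly at random. For a given point of $O$ there are only boundedly many possible values of $a$, so it is within $\e a$ of the boundary of its cube with probability $O(\e)$. Fix a grid for which such points carry mass $O(\e)$, and discard them. Discard also all but finitely many cubes, losing mass at most $\e$. Let $F_P$ be what is left of $F$ in a remaining cube $P$.

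\textbf{Step 2: fast stirring in these boxes.} In the original coordinates $P=Q_P\times I_P$, where $\int_{I_P}w=\alpha a$, $\alpha a/2\le|I_P|\le\alpha a\lambda$ and $\int F_P\lesssim\kappa\alpha a^n$. Rescale $x'$ by $a$ and $t$ by $\alpha a/6$, and apply Lemma \ref{lem:stir} to $F_P/(C\kappa)$ with $\e$ in place of $\theta$. Writing $G_P=a^{-d}k_\e(\cdot/a)*F_P$, we obtain a stirring $(\xi_P,\nu_P)$ of $P$, with horizontal distortion $O(\e)$, such that
$$\|(\xi_P)_*F_P-G_P-\dot\nu_P\|_1\lesssim\e\kappa\alpha a^n,\qquad|\nabla'\nu_P|\lesssim\kappa\alpha,\qquad|\dot\xi_P|\lesssim\alpha^{-1}(\e^{-1}\log L)^4.$$
On $P$ define $F_1(x',t)=\frac{w(t)}{\alpha a}\int_{I_P}G_P(x',t')\dd t'$. Then $F_1\le\e^{-C}\kappa w$. Moreover $G_P-F_1$ is the time derivative of a Lipschitz function which vanishes on $\partial P$ and has horizontal gradient at most $\e^{-C}\kappa\alpha$. Set $F_1=F\le\kappa w$ outside $O$, and $F_1=0$ on the discarded cubes. Summing over $P$ with \eqref{eq:O}, we obtain a stirring $(\xi_1,\nu_1)$ supported in $O$ such that $\|\xi_{1,t}-\id\|_{C^{0,1}}\lesssim\e$ and
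\begin{equation}\label{eq:round}
\|(\xi_1)_*F-F_1-\dot\nu_1\|_1\lesssim\e,\qquad0\le F_1\le Aw,\qquad\int F_1\le1,\qquad|\nabla'\nu_1|\le A\alpha.
\end{equation}
Here $A=\e^{-C}$ \emph{does not depend on $\alpha$}. By \eqref{eq:O} we have $\int_Ow\dd x\lesssim1$. Hence $|O|\lesssim\lambda$ and $\|\dot\xi_1\|_1\lesssim\lambda\|\dot\xi_1\|_\infty$.

\textbf{Step 3: slow stirring of the result.} Apply the inductive hypothesis to $F_1$ in the time $\mathrm dt^*=Aw\dd t$, in which the box has length $L^*\in[3,2AL^{1-1/N}]$. This gives a stirring $(\xi_2,\nu_2)$ with
$$|\dot\xi_2|\le\Lambda^*Aw,\qquad\|\dot\xi_2\|_1\le2\Lambda^*A\lambda,\qquad\text{where }\Lambda^*=(\e^{-1}\log L^*)^{C_{N-1}}.$$
Since $\Lambda^*$ does not depend on $\alpha$, we may take $\alpha=\e/(A^2\Lambda^*)$. Put
$$\xi=\xi_2\circ\xi_1,\qquad\nu=\nu_2+\nu_1\circ\xi_2^{-1}-k_\theta*\nu_1.$$
By \eqref{eq:round} we have $\|\dot\nu_1\|_1\lesssim1$, and so the chain rule gives
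$$\|(\xi_2)_*\dot\nu_1-\partial_t(\nu_1\circ\xi_2^{-1})\|_1\lesssim\int_O\big(|\J\xi_2-1||\dot\nu_1|+|\dot\xi_2||\nabla'\nu_1|\big)\dd x\lesssim C_{N-1}\e.$$
Moreover $\xi_1$ moves points by at most $\kappa^{-1/d}$, so $\|k_\theta*((\xi_1)_*F-F)\|_1\le\e$. Convolving \eqref{eq:round} with $k_\theta$ therefore yields $\|k_\theta*F-k_\theta*F_1-k_\theta*\dot\nu_1\|_1\lesssim\e$. Altogether
$$\Err_\theta(F;\xi,\nu)\le\Err_\theta(F_1;\xi_2,\nu_2)+CC_{N-1}\e.$$
The other bounds in \eqref{eq:ind} follow from those for $\xi_1$ and $\xi_2$.
\end{proof}

\section{Perturbations of the constant density}\label{sec:pert}

We return to the cylinder and prove two results about densities close to one. The first is a version of Moser's theorem at the scale of a gauge $\ell$. As before, $U=\{\ell>0\}$.

\begin{lemma}\label{lem:moser}
Let $\e$ be small. Suppose that $[\rho-1]_\ell\le\e$, that $\rho\in C^2(U)$ and that $|\nabla^k(\rho-1)|\le\e\ell^{-k}$ for $k\le2$. Then there is a bi-Lipschitz map $T$, equal to the identity outside $U$, such that $T_*\rho=1$ and $|\nabla^k(T-\id)|\lesssim\e\ell^{1-k}$ in $U$ for $k\le2$.
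\end{lemma}

\begin{proof}
Lemmas \ref{lem:gauge}(iv) and \ref{lem:div}(iii) give a field $X$, vanishing outside $U$, with $\dv X=\rho-1$ and $|\nabla^kX|\lesssim\e\ell^{1-k}$ for $k\le2$. The densities $\rho_s=\rho+s(1-\rho)$ satisfy $\partial_s\rho_s+\dv X=0$. Let $T$ be the time-one flow of $X/\rho_s$.
\end{proof}

If the density is close to one only in $L^1$, a bi-Lipschitz map need not exist. We can, however, solve the equation outside a small open set, leaving an error which is weakly small at the Whitney scale of that set.

\begin{prop}\label{prop:rough}
Let $\vartheta$ be small. Suppose that $[\mu]_\ell\le\vartheta^2$ and that $\int_{B(y,\ell(y))}|\mu|\le\vartheta^2\ell(y)^n$ for all $y\in U$. Then there are a map $S\colon\Cy\to\Cy$, with $|S-\id|\lesssim\vartheta\ell$ and $\Lip(S-\id)\lesssim\vartheta$, and an open set $\tilde U\subset U$, with $|\tilde U|\le\frac12|U|$, such that $\Delta=\dist(\cdot,\Cy\setminus\tilde U)$ satisfies $\Delta\le\ell$ and
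$$[S_*(1+\mu)-1]_{\theta\Delta}\lesssim\vartheta\,\theta^{-n-1}\qquad\text{for all small }\theta.$$
\end{prop}

\begin{proof}
For an integrable field $Y$ write $Y^*(y)=\sup_{s>0}s^{-n-1}\int_{B(y,s)}|Y|$.

\textbf{Step 1: one cube.} Let $g$ be supported in a unit cube $P$, with mean zero and $\|g\|_1\le\vartheta^2$. We claim that there are $S$ and $Y$, with $S-\id$ and $Y$ supported in $P$, such that
\begin{equation}\label{eq:local}
1+g=\J S+\dv Y,\qquad\Lip(S-\id)\lesssim\vartheta,\qquad|\{Y^*>C\vartheta\}|\lesssim\vartheta.
\end{equation}
Take the Calder\'on--Zygmund decomposition $g=g_0+\sum b_k$ at height $\vartheta$, with cubes $P_k$. Then $\|g_0\|_2^2\lesssim\vartheta^3$ and $\sum|P_k|\le\vartheta$. By Lemma \ref{lem:div}(i), $b_k=\dv Y_k$ with $Y_k$ supported in $P_k$ and $\|Y_k\|_1\lesssim\vartheta|P_k|^{1+1/n}$. A ball of radius $s$ centred outside $\bigcup3P_k$ meets only cubes of side at most $s$. Hence $(\sum Y_k)^*\lesssim\vartheta$ outside $\bigcup3P_k$.

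Let $S_0=\id$. Given $S_j$ and a function $g_j$ of mean zero, solve $\dv X_j=g_j$ by Lemma \ref{lem:div}(ii), and let $\tilde X_j$ be the Lipschitz truncation of $X_j$ at the level $2^{-j}\vartheta$. Set
$$S_{j+1}=S_j+\tilde X_j,\qquad g_{j+1}=\J S_j+\dv\tilde X_j-\J S_{j+1}.$$
Then $|\D S_j-\mathrm{Id}|\lesssim\vartheta$ for all $j$. The function $g_{j+1}$ has mean zero and $|g_{j+1}|\lesssim\vartheta|\D\tilde X_j|$, so that $\|g_{j+1}\|_2\le\frac14\|g_j\|_2$. Also
$$\J S_j+g_j=\J S_{j+1}+g_{j+1}+\dv(X_j-\tilde X_j).$$
By Lemma \ref{lem:trunc}, $(X_j-\tilde X_j)^*\lesssim2^{-j}\vartheta$ outside a set of measure $O(4^{-j}\vartheta)$. The maps $S_j$ converge in the Lipschitz norm, and \eqref{eq:local} holds with $S=\lim S_j$ and $Y=\sum Y_k+\sum(X_j-\tilde X_j)$.

\textbf{Step 2: all the cubes.} By Lemma \ref{lem:gauge}(iv), $\mu=\sum g_i$, where $g_i$ has mean zero, is supported in $10B_i$, and $\|g_i\|_1\lesssim\vartheta^2\ell_i^n$. Let $P_i$ be the coordinate cube of side $30\ell_i$ centred at $y_i$. Split the indices into $C$ classes, each consisting of disjoint cubes, and treat the classes in turn. If $S$ is the composition of the maps built so far, then $S_*g_i$ is still supported in $P_i$, and has the same mean and $L^1$ norm as $g_i$. We apply Step 1 to it, after rescaling and with $C\vartheta$ in place of $\vartheta$, for each $i$ in the current class.

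For a bi-Lipschitz map $T$ we have $T_*\J T=1$ and $T_*\dv Y=\dv T_*(\D T\,Y)$, and the last condition in \eqref{eq:local} is preserved, up to constants, by this transformation of $Y$. So the final composition $S$ satisfies
$$S_*(1+\mu)=1+\dv Y,\qquad Y=\sum Y_i,\qquad\operatorname{supp}Y_i\subset2P_i,\qquad|\{Y_i^*>C\vartheta\}|\lesssim\vartheta\ell_i^n.$$
Let $\tilde U$ be the open set of those $y\in U$ for which $\int_{B(y,s)}|Y|>C'\vartheta s^{n+1}$ for some $s<\ell(y)$. For large $C'$ it fills a fraction $O(\vartheta)$ of each ball $B(y,\ell(y))$. Hence $|\tilde U|\le\frac12|U|$ and $\Delta\le\ell/4$. By Lebesgue's theorem, $Y=0$ a.e.\ outside $\tilde U$. Finally, if $y\in\tilde U$ and $\bar y\notin\tilde U$ is a nearest point, then
$$\int_{B(y,\theta\Delta(y))}|Y|\le\int_{B(\bar y,2\Delta(y))}|Y|\lesssim\vartheta\Delta(y)^{n+1}.\qedhere$$
\end{proof}

\section{Approximate solutions}\label{sec:approx}

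Fix $1<p\le\infty$. In this section Lebesgue norms are taken over $\Cy_*$, unless another set is indicated.

A \emph{configuration} is a pair $(F,v)$ of functions on $\Cy$ such that $F$ is bounded above and away from zero, $V(x)=(x',v(x))$ is bi-Lipschitz, and $F=1$, $v=t$ outside $\Cy_*$. These bounds are only qualitative, and no estimate will depend on them. Note that $V_*\dot v=1$. The capital letters $\tilde V,\bar V,\dots$ always denote the maps associated in this way with $\tilde v,\bar v,\dots$

\begin{ndef}
A configuration is a \emph{$\tau$-approximate solution} if there is a $\tau$-gauge $\ell$ such that
\begin{enumerate}
\item $[V_*F-1]_\ell\le\tau$;
\item for every $x=(x',t)$, the essential oscillation of $\nabla'v(\cdot,t)$ on the ball of centre $x'$ and radius $\ell(V(x))$ is at most $\tau$.
\end{enumerate}
We call $U=\{\ell>0\}$ its \emph{exceptional set}.
\end{ndef}

\begin{ndef}
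A \emph{move of size $\theta$ and cost $A_q$} replaces $(F,v)$ by a configuration $(\xi_*F,\tilde v)$, where $\xi$ is horizontal, $\xi=\id$ outside $\Cy_*$, and
\begin{gather*}
\sup_t\|\xi_t-\id\|_{C^{0,1}}\le\theta,\qquad|\tilde v-v|\le\theta,\qquad\|\nabla'\tilde v\|_\infty\le\|\nabla'v\|_\infty+\theta,\\
\|\dot\xi\|_q\le\theta\|\dot v\|_q+A_q,\qquad\|\partial_t\tilde v\|_q\le(1+\theta)\|\dot v\|_q+A_q\qquad\text{for all }1\le q<p.
\end{gather*}
\end{ndef}

Two successive moves of small size form a move, whose size and cost are at most $C$ times the sums of theirs. Maps of the target also give moves:

\begin{lemma}\label{lem:refactor}
Let $|\nabla'v|\le2$, and let $T\colon\Cy\to\Cy$ be the identity outside $\Cy_*$, with $\|T-\id\|_{C^{0,1}}\le\theta$ small. Then $T\circ V=\tilde V\circ\xi$, where $\xi$ and $\tilde v$ define a move of size $C\theta$ and cost zero, and $|\nabla'\tilde v\circ\xi-\nabla'v|\lesssim\theta$.
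\end{lemma}

\begin{proof}
Let $\xi_t(x')$ be the horizontal component of $T(V(x',t))$. Then $\|\xi_t-\id\|_{C^{0,1}}\lesssim\theta$, so $\xi_t$ is a bi-Lipschitz map of $\Sp$, and $|\dot\xi|\le\theta\dot v$. The map $\tilde V=T\circ V\circ\xi^{-1}$ preserves $x'$. Taking Jacobians gives $\partial_t\tilde v\circ\xi=(1+O(\theta))\dot v$, and differentiating $\tilde v\circ\xi=T_n\circ V$ in $x'$ gives the last claim.
\end{proof}

The next lemma says that an approximate solution is almost one-dimensional at a slightly smaller scale. Here the positivity of $F$ is essential.

\begin{lemma}\label{lem:normal}
Let $(F,v)$ be a $\tau$-approximate solution with $|\nabla'v|\le1$, and put $\sigma=\tau^{1/(n+3)}$ and $r=\sigma\ell$. For $y\in U$ and a dimensional constant $K$, let
$$H(t)=v(y',t),\qquad B'=B(y',Kr(y))\subset\Sp,\qquad I=\{t:|H(t)-y_n|\le Kr(y)\}.$$
There is $\mathbf a\in\R^n$ with $|\nabla'v-\mathbf a|\lesssim\sigma$ on $B'\times I$. Moreover, for $t_1<t_2$ in $I$ and $\varphi$ supported in $B'$,
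\begin{equation}\label{eq:normal}
\Big|\int_{t_1}^{t_2}\!\!\int_\Sp\varphi F\dd x'\dd t-\big(H(t_2)-H(t_1)\big)\int_\Sp\varphi\Big|\lesssim\sigma\,r(y)^{n+1}\Lip\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell,r$ for their values at $y$. The function $w=v(\cdot,t_2)-v(\cdot,t_1)$ is nonnegative, $w(y')\le2Kr$, and $\nabla'w=\mathbf b+O(\tau)$ on $B(y',\ell/2)$ for some $\mathbf b$ tangent to $\Sp$ at $y'$. Moving a distance $\ell/4$ in the direction $-\mathbf b$, we find $0\le2Kr-\ell|\mathbf b|/4+C\tau\ell$. So $|\mathbf b|\lesssim\sigma$. This gives the first claim, and also $w=H(t_2)-H(t_1)+O(\sigma r)$ on $B'$.

For \eqref{eq:normal} we may assume $\varphi\ge0$. The double integral equals the integral of $\varphi\,V_*F$ over the region between the graphs of $v(\cdot,t_1)$ and $v(\cdot,t_2)$. Bound the indicator function of this region above and below by $C/(\sigma r)$-Lipschitz functions which differ from it only within distance $\sigma r$ of the graphs. As $[V_*F-1]_r\le\sigma^2$ and $\varphi\lesssim r\Lip\varphi$, both bounds are equal to $\int\varphi w+O(\sigma r^{n+1}\Lip\varphi)$.
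\end{proof}

\subsection{Improving the accuracy}

\begin{prop}\label{prop:boost}
Let $(F,v)$ be a $\tau$-approximate solution with exceptional set $U$ and $|\nabla'v|\le1$, and let $0<\tilde\tau<\tau$. Then a move of size $C\tau^{1/(3n+9)}$ and cost $\tilde\tau^{-C}\|F\|_{L^q(V^{-1}(U))}$ turns it into a $\tilde\tau$-approximate solution with the same exceptional set.
\end{prop}

\begin{proof}
Let $\sigma$ and $r$ be as in Lemma \ref{lem:normal}. We first solve the equation exactly for a horizontal average $\bar F$ of $F$, and then imitate the averaging by a random horizontal map.

\textbf{Step 1: the averaged density.} Let $m=n+14$. For $O\in SO(m)$ let $\zeta(O)\in\R^n$ consist of the first $n$ entries of its first column. Under the Haar measure, $\zeta(O)$ has density $c(1-|\zeta|^2)_+^6$. For $x'\in\Sp$ and small $s$, let $\mathsf k_s(x',\cdot)$ be the density on $\Sp$ of $(x'+s\zeta)/|x'+s\zeta|$. The kernel $\mathsf k_s(x',z)$ depends only on $s$ and $x'\cdot z$, so it has integral one in each variable. It vanishes if $|x'-z|>2s$, and its derivatives of order $j\le4$ in $(x',z,s)$ are $O(s^{-d-j})$. Define
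$$\bar F(z,t)=\int_{\{x'\,:\,V(x',t)\in U\}}F(x',t)\,\mathsf k_{r(V(x',t))}(x',z)\dd x'\qquad\text{on }V^{-1}(U),$$
and $\bar F=F$ elsewhere.

For $(z,t)\in B'\times I$ as in Lemma \ref{lem:normal}, the radii in this integral are $(1+O(\sigma))r(y)$. So the kernel has integral $1+O(\sigma)$ in $x'$. Hence $\bar F$ is bounded above and away from zero, and $\|\bar F\|_{L^q(V^{-1}(U))}\lesssim\|F\|_{L^q(V^{-1}(U))}$. Freezing the radius and applying \eqref{eq:normal}, with a larger $K$, to $\varphi=\nabla_z^k\mathsf k_{r(y)}(\cdot,z)$, we get
\begin{equation}\label{eq:Fbar}
\Big|\nabla'^k\Big(\int_{t_1}^{t_2}\bar F\dd t-H(t_2)+H(t_1)\Big)\Big|\lesssim\sigma\,r(y)^{1-k}\qquad\text{on }B',\quad0\le k\le3.
\end{equation}

\textbf{Step 2: an exact solution for $\bar F$.} Let $B_a=B(z_a,r_a)$ be the Whitney cover of the gauge $r$, with cutoffs $\chi_a$. Apply Lemma \ref{lem:normal} at $y=z_a$, with $K=100$, to get a vector $\mathbf a_a$. Define $t_a$ by $V(z_a',t_a)=z_a$ and put
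$$v_a(x',t)=z_{a,n}+\mathbf a_a\cdot(x'-z_a')+\int_{t_a}^t\bar F(x',s)\dd s,\qquad\text{so that }(V_a)_*\bar F=1.$$
By \eqref{eq:Fbar}, $|v_a-v|\lesssim\sigma r_a$ and $|\nabla'(v_a-v)|\lesssim\sigma$ on the corresponding set $B'\times I$. As $v_a$ is increasing in $t$, it follows that $V_a^{-1}(2B_a)\subset V^{-1}(3B_a)$. If $3B_a$ meets $3B_b$, then $h_{ab}=v_a-v_b$ \emph{depends only on $x'$}, and $|\nabla^kh_{ab}|\lesssim\sigma r_b^{1-k}$ on $B(z'_b,3r_b)$ for $k\le3$. Define
$$\bar v=\frac{\sum_a(\chi_a\circ V_a)\,v_a}{\sum_a\chi_a\circ V_a}\quad\text{on }V^{-1}(U),\qquad\bar v=v\quad\text{elsewhere}.$$
The denominator is at least one, because the balls $\frac12B_a$ cover $U$. On $V^{-1}(B_b)$ we have $\bar V=(\id+\Theta_be_n)\circ V_b$, where, summing over those $a$ for which $3B_a$ meets $3B_b$,
$$\Theta_b(y)=\frac{\sum_a\chi_a(y+h_{ab}(y')e_n)\,h_{ab}(y')}{\sum_a\chi_a(y+h_{ab}(y')e_n)},\qquad|\nabla^k\Theta_b|\lesssim\sigma r_b^{1-k}\ \text{ on }2B_b\ \text{ for }k\le3.$$
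Hence on $V^{-1}(U)$, with $r$ evaluated at $V(x)$,
\begin{equation}\label{eq:vbar}
|\bar v-v|\lesssim\sigma r,\qquad|\nabla'(\bar v-v)|\lesssim\sigma,\qquad|\nabla'^2\bar v|\lesssim\sigma/r,\qquad\partial_t\bar v=(1+O(\sigma))\bar F.
\end{equation}
In particular $\bar V$ is bi-Lipschitz. Moreover $\rho=\bar V_*\bar F$ is locally the Jacobian of $(\id+\Theta_be_n)^{-1}$, so $|\nabla^k(\rho-1)|\lesssim\sigma r^{-k}$ in $U$ for $k\le2$.

The density $\rho$ is obtained from $V_*F$ by a transport plan which moves points by $O(r)$. For the gauge $\ell_*=\sigma^{2/3}\ell=\sigma^{-1/3}r$, Lemma \ref{lem:gauge}(i) and (iii) therefore give $[\rho-1]_{\ell_*}\lesssim\sigma^{1/3}$. Thus Lemma \ref{lem:moser} applies with $\ell_*$ and $\e=C\sigma^{1/3}$. With the resulting $T$, the map $W=T\circ\bar V$ satisfies $W_*\bar F=1$.

By Lemma \ref{lem:refactor}, $W$ is a horizontal map followed by a map $\tilde V$. By \eqref{eq:vbar} and the bounds on $T$, we have $|\nabla'^2\tilde v|\lesssim1/(r\circ\tilde V)$ on $\tilde V^{-1}(U)$. So $\tilde v$ satisfies the oscillation condition, with constant $\tilde\tau$, for the gauge $\tilde\ell=\tilde\tau^3\ell$. In view of \eqref{eq:vbar} and Lemmas \ref{lem:gauge}(i) and \ref{lem:refactor}, it remains to find a horizontal map $\xi$ such that, with $\e=\tilde\tau^{3n+5}$,
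\begin{equation}\label{eq:goal}
[W_*(\xi_*F-\bar F)]_\ell\lesssim\e,\qquad\|\xi_t-\id\|_{C^{0,1}}\lesssim\sigma,\qquad\|\dot\xi\|_q\lesssim\sigma\|\dot v\|_q+\e^{-C}\|F\|_{L^q(V^{-1}(U))}.
\end{equation}

\textbf{Step 3: the random map.} We now use the Whitney cover $B_i$ of $\ell$, with its functions $\chi_i,\psi_i$. Each ball gets a clock which measures the mass that has passed through it:
$$s_i(t)=\ell_i^{-n}\int_{-\infty}^t\int_\Sp F\,1_{V^{-1}(10B_i)}\dd x'\dd s.$$
By Lemma \ref{lem:gauge}(iii), $0\le s_i\le C$. Let $N=\lceil\e^{-2n-2}\rceil$ and $b(s)=\min\{1,Ns,N(1-s)\}_+$. Let $A_{ik}$ be independent random skew-symmetric matrices, of norm at most $\pi$, such that $\exp A_{ik}$ is Haar distributed in $SO(m)$. With the product taken in the order of the indices, set
\begin{gather*}
A_i(t)=\sum_{0\le k\le CN}b(Ns_i(t)-k)A_{ik},\qquad O(x)=\prod_i\exp\big(\chi_i(V(x))A_i(t)\big),\\
\xi_t(x')=\frac{x'+r(V(x))\,\zeta(O(x))}{|x'+r(V(x))\,\zeta(O(x))|}.
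\end{gather*}
For every outcome $\|\xi_t-\id\|_{C^{0,1}}\lesssim\sigma$ and $|\dot\xi|\lesssim\sigma\dot v+N^2\sum_i1_{V^{-1}(2B_i)}\,\ell_i\dot s_i$. Up to a constant, $\ell_i\dot s_i$ is a horizontal average of $F1_{V^{-1}(10B_i)}$, so Jensen's inequality gives the last bound in \eqref{eq:goal}.

We have $W_*(\xi_*F-\bar F)=\sum\mu_i$, where $\mu_i$ has mean zero, is supported in $3B_i$, and is given by
$$\int_E\mu_i=\int\psi_i(V)\,F\,X_E\dd x,\qquad X_E(x)=1_E(W(\xi(x)))-\int_\Sp\mathsf k_{r(V(x))}(x',z)\,1_E(W(z,t))\dd z.$$
Suppose that $\chi_j(V(x))=1$ and $b(Ns_j(t)-k)=1$ for some $j,k$. Then $O(x)$ has a Haar distributed factor which is independent of the others, and so $\E X_E(x)=0$. The points of $V^{-1}(2B_i)$ where this fails have $F$-mass $O(\ell_i^n/N)$. Next, for $x,\bar x\in V^{-1}(2B_i)$, the variables $X_E(x)$ and $X_E(\bar x)$ are independent unless $\lfloor Ns_j(t)\rfloor=\lfloor Ns_j(\bar t)\rfloor$ for some $j$ with $2B_j\cap2B_i\ne\emptyset$. For such $j$ we have $2B_i\subset10B_j$, so for fixed $x$ these $\bar x$ also have mass $O(\ell_i^n/N)$. Therefore $\E(\int_E\mu_i)^2\lesssim\ell_i^{2n}/N$. Splitting $3B_i$ into $C\e^{-n}$ sets $E$ of diameter at most $\e\ell_i$, we conclude that
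\begin{equation}\label{eq:KR}
\E\|\mu_i\|_\KR\lesssim(\e+\e^{-n}N^{-1/2})\,\ell_i^{n+1}\lesssim\e\,\ell_i^{n+1}.
\end{equation}
The event $\|\mu_i\|_\KR>C'\e\ell_i^{n+1}$ thus has probability $O(1/C')$, and it depends only on the matrices $A_{jk}$ with $2B_j\cap2B_i\ne\emptyset$. For large $C'$, Lemma \ref{lem:LLL} shows that any finite number of these events can be avoided. They are open subsets of a compact product space, so all of them can be avoided. Now Lemma \ref{lem:gauge}(ii) gives the first bound in \eqref{eq:goal}.
\end{proof}

\subsection{Shrinking the exceptional set}

\begin{prop}\label{prop:solve}
There is a dimensional constant $C_*$ with the following property. Let $\theta$ be small, and let $(F,v)$ be a $\theta^{C_*}$-approximate solution with exceptional set $U$, $|\nabla'v|\le1$ and $\|F\|_p\le\Gamma$. Then a move of size $\theta$ and cost $C_{p,q,\Gamma}\,\theta^{-C_{p,q}}|U|^{c_{p,q}}$ turns it into a $\theta$-approximate solution whose exceptional set has measure at most $\frac12|U|$.
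\end{prop}

\begin{proof}
Put $\e=\theta^{4n+12}$ and let $\sigma,r$ be as in Lemma \ref{lem:normal}. By the choice of $C_*$, we can make $\sigma$ smaller than any fixed power of $\e$.

\textbf{Step 1: boxes.} Enumerate the Whitney cover $B_a=B(z_a,r_a)$ of $r$. For each $a$ put $s=\e r_a$. Consider the open boxes $R=Q\times I$, where $Q$ belongs to a grid of side $s$ in the chart at $z'_a$, and $I$ belongs to a partition of $\R$ into intervals on which $v(z_a',\cdot)$ increases by $s$. Keep those with $V(R)\subset B_a\setminus\bigcup_{b<a}B_b$. The boxes kept are disjoint. By Lemma \ref{lem:normal}, if $V(R)$ meets $B_a$ then it has diameter $O(s)$ and volume comparable with $s^n$. Hence, up to a null set, $\mathcal N=U\setminus\bigcup V(R)$ lies within distance $O(\e r)$ of the spheres $\partial B_a$. Testing $[V_*F-1]_r\le\sigma^2$ with a cutoff, we get
\begin{equation}\label{eq:left}
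\int_{\mathcal N\cap B(y,r(y))}(1+V_*F)\lesssim\e\,r(y)^n\qquad\text{for }y\in U.
\end{equation}

Fix a box, and rescale $x'$, $t$ and $v$ by $s$, so that $R=Q\times(0,L_0)$ with $Q=(0,1)^d$. Normalise $H$ by $H(0)=0$, so that $H(L_0)=1$. If $C_*$ is large, Lemma \ref{lem:normal} gives $\mathbf a\in\R^d$ such that, on $R$,
\begin{equation}\label{eq:box}
|\nabla'v-\mathbf a|\le\e,\qquad|v-v(\cdot,0)-H|\le\e,\qquad\Big\|\int_0^tk_\e*F\dd t'-H(t)\Big\|_{C^{0,1}(Q)}\le\e.
\end{equation}
It also shows that $\frac12\le\int_RF\le2$, and that for $\e\le\delta\le1$ the points with $\dist(x',\partial Q)\le\delta$ and $0<t<L_0$ have $F$-mass $O(\delta)$.

\textbf{Step 2: stirring.} Let $M=(\e^{-1}\int_RF^p)^{1/(p-1)}$, or $M=\Gamma$ if $p=\infty$. The part of $R$ where $F>M$ has mass at most $\e$. Thus $ML_0\ge\frac14$, and $F^\flat=F1_{\{F\le M\}\cap R_{2\e}}$ satisfies $\|F-F^\flat\|_{L^1(R)}\lesssim\e$. Apply Proposition \ref{prop:stir} to $F^\flat/2$ in the time $12Mt$, with $\e$ in place of $\theta$. We obtain a stirring $(\xi,\nu)$ of $R$ with $\Err_\e(F^\flat;\xi,\nu)\lesssim\e$ and
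\begin{equation}\label{eq:speed}
\|\dot\xi\|_{L^\infty(R)}\le12M\Lambda,\qquad\|\dot\xi\|_{L^1(R)}\le\Lambda,\qquad\text{where }\Lambda=\Lambda(\e,12ML_0).
\end{equation}
By \eqref{eq:box}, the function $w=v(\cdot,0)+\int_0^tk_\e*F\dd t'+\nu$ satisfies, on $R$,
\begin{equation}\label{eq:w}
|\nabla'w-\mathbf a|\lesssim\e,\qquad\|\dot w-\xi_*F^\flat\|_{L^1(R)}\lesssim\e,\qquad|w-v|\lesssim\e.
\end{equation}

\textbf{Step 3: restoring monotonicity.} Define
$$w_1(x',t)=\min_{0\le t'\le t}\big[w(x',t')+2M(t-t')\big],\qquad w_2(x',t)=\max_{0\le t'\le t}w_1(x',t').$$
Then $0\le\dot w_2\le2M$, and the first bound in \eqref{eq:w} passes to $w_1$ and $w_2$. On each vertical line, $w_2-w_1$ is nonnegative, starts at zero, and has derivative $-\dot w_1$ where it is positive. So its variation is at most $2\int(\dot w_1)_-\dd t$. In the same way, the variation of $w-w_1$ is at most $2\int(\dot w-2M)_+\dd t$. Since $0\le\xi_*F^\flat\le2M$, the second bound in \eqref{eq:w} passes to $w_1$ and then to $w_2$. So does the third, because on each slice $w_2-w$ has both $L^1$ norm and Lipschitz constant $O(\e)$.

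For a large dimensional constant $C'$, the function
$$w_3=\min\big\{w_2+C'\e\,(v-v(\cdot,0)),\ v(\cdot,L_0)\big\}$$
is nondecreasing in $t$, equals $v$ at $t=0$ and $t=L_0$, and still satisfies \eqref{eq:w}. Let
$$\chi=(1-\e)\min\{1,\e^{-1/2}\dist(x',\partial Q)\},\qquad\hat v=v+\chi\,(w_3-v).$$
Then $\hat v=v$ on $\partial R$, and
\begin{equation}\label{eq:vhat}
|\nabla'(\hat v-v)|\lesssim\sqrt\e,\qquad\e\dot v\le\partial_t\hat v\le\dot v+\dot w_2,\qquad\|\partial_t\hat v-\xi_*F\|_{L^1(R)}\lesssim\sqrt\e.
\end{equation}

\textbf{Step 4: the cost.} Do this in every box, undo the scaling, and put $\xi=\id$ and $\hat v=v$ elsewhere. As $F$ is bounded above and away from zero, $M$ and $L_0$ are bounded over all boxes, so $\xi$ and $\hat V$ are bi-Lipschitz. We have defined a move of size $C\sqrt\e$. In a rescaled box $\int_R\dot w_2^{\,q}\le C(2M)^{q-1}$. By \eqref{eq:speed} and \eqref{eq:vhat}, the cost therefore satisfies, for every $\beta>0$,
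$$A_q^q\le C_{\beta,q}\,\e^{-C_{\beta,q}}\sum_Rs^nM^{q-1}(ML_0)^\beta.$$
On the other hand,
$$\sum_Rs^n\lesssim|U|,\qquad\sum_Rs^nL_0\le|\Cy_*|,\qquad\sum_Rs^nM^{p-1}\le\Gamma^p/\e,$$
the last bound being replaced by $M=\Gamma$ if $p=\infty$. Since $q<p$, we can choose $\beta$ so that $\beta+\frac{q-1+\beta}{p-1}<1$. H\"older's inequality then gives the stated cost.

\textbf{Step 5: correction in the target.} Let $\mu=\hat V_*\xi_*F-1=\hat V_*(\xi_*F-\partial_t\hat v)$. The map $\hat V\circ\xi$ sends each box $R$ onto $V(R)$, so $[\mu]_r\lesssim\e$ by Lemma \ref{lem:gauge}(iii). By \eqref{eq:left} and \eqref{eq:vhat}, $\int_{B(y,r(y))}|\mu|\lesssim\sqrt\e\,r(y)^n$. Apply Proposition \ref{prop:rough} with the gauge $r$ and $\vartheta=C\e^{1/4}=C\theta^{n+3}$, and factorise $S\circ\hat V$ by Lemma \ref{lem:refactor}. This is a further move, of size $O(\vartheta)$ and cost zero. The resulting configuration $(\tilde F,\tilde v)$ satisfies
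$$[\tilde V_*\tilde F-1]_{\theta\Delta}=[S_*(1+\mu)-1]_{\theta\Delta}\lesssim\theta^2.$$
Finally $\theta\Delta\le\theta r$, and on balls of this radius $\nabla'\tilde v(\cdot,t)$ has oscillation $O(\vartheta)$, by \eqref{eq:vhat} and Lemma \ref{lem:refactor}. So $(\tilde F,\tilde v)$ is a $\theta$-approximate solution, with gauge $\theta\Delta$.
\end{proof}

\section{Solvability of the prescribed Jacobian equation}\label{sec:proof}

We begin with the cylinder, where all the derivatives except one remain bounded.

\begin{prop}\label{prop:cyl}
Let $f\ge0$ have mean one on $\Cy_0$, with $\|f\|_{L^p(\Cy_0)}\le\Gamma$. For every $\delta>0$ there is a bi-Lipschitz map $u$ of $\Cy_0$ onto itself, equal to the identity on $\partial\Cy_0$, such that
$$\|\J u-f\|_1\le\delta,\qquad|\nabla'u|\le C,\qquad\|\dot u\|_q\le C_{p,q,\Gamma}\quad\text{for all }1\le q<p.$$
\end{prop}

\begin{proof}
By approximation in $L^1$ we may assume that $f$ is bounded above and away from zero. Extend it by one to $\Cy$. Let $\theta_j=(j+j_0)^{-(6n+18)}$, where $j_0$ is a large dimensional constant.

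\textbf{Step 1: the first approximate solution.} Let $v_0(t)=\int_0^t\fint_\Sp f$. With $b$ as in the proof of Proposition \ref{prop:boost}, and independent bounded $A_k$ such that $\exp A_k$ is Haar distributed in $SO(n)$, consider the rotations
$$\Xi_{0,t}=\exp\Big(\sum_{0\le k<N}b(Nv_0(t)-k)A_k\Big).$$
They equal the identity for $t\notin(0,1)$, and $|\dot\Xi_0|\lesssim N^2\dot v_0$. Put $F_0=(\Xi_0)_*f$. The average of $f$ over all rotations is $\dot v_0$, and $(V_0)_*\dot v_0=1$. Hence the argument for \eqref{eq:KR} gives $\E\|(V_0)_*F_0-1\|_\KR\lesssim\e+\e^{-n}N^{-1/2}$ for every $\e\in(0,1)$. Take $N$ to be a large dimensional constant and use Lemma \ref{lem:div}(i) on $\Cy_0$. For some outcome, $(F_0,v_0)$ is then a $\theta_0$-approximate solution with gauge $\theta_0\min\{1,t+1,2-t\}_+$.

\textbf{Step 2: iteration.} Suppose that $(F_j,v_j)$ is a $\theta_j$-approximate solution, with exceptional set $U_j$ and $F_j=(\Xi_j)_*f$. Apply Proposition \ref{prop:boost} with $\tilde\tau=\theta_{j+1}^{C_*}$, and then Proposition \ref{prop:solve} with $\theta=\theta_{j+1}$. This defines $F_{j+1}$, $v_{j+1}$ and $\Xi_{j+1}$, and $|U_{j+1}|\le\frac12|U_j|$. Both moves have size $O((j+j_0)^{-2})$, so throughout the iteration
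\begin{equation}\label{eq:hor}
\|\Xi_{j,t}-\Xi_{0,t}\|_{C^{0,1}}+|v_j-v_0|+|\nabla'v_j|\lesssim1/j_0,\qquad\|F_j\|_{L^p(\Cy_*)}\lesssim\Gamma.
\end{equation}
In particular the two propositions remain applicable. By Lemma \ref{lem:gauge}(i), $\int_{V_j^{-1}(U_j)}F_j=|U_j|$. Interpolating between $L^1$ and $L^p$, we see that both moves have cost at most
$$C_{p,q,\Gamma}\,(j+j_0)^{C_{p,q}}\,2^{-c_{p,q}j}.$$
A move of size $\theta$ and cost $A_q$ changes $\mathcal E=\|\dot\Xi\|_{L^q(\Cy_*)}+\|\dot v\|_{L^q(\Cy_*)}$ to at most $(1+C\theta)\mathcal E+CA_q$. As the sizes and the costs are summable, the bi-Lipschitz maps $u_j=V_j\circ\Xi_j$ satisfy $|\nabla'u_j|\le C$ and $\|\dot u_j\|_{L^q(\Cy_*)}\le C_{p,q,\Gamma}$. Moreover
$$\|\J u_j-f\|_1=\|(V_j)_*F_j-1\|_1\le2|U_j|\to0.$$

\textbf{Step 3: boundary values.} By \eqref{eq:hor}, $\|u_j-\id\|_{C^{0,1}(\partial\Cy_0)}\lesssim1/j_0$. Let $\Delta=\min\{t,1-t\}_+$. Whitney's extension of $u_j-\id$, followed by the projection onto $\Cy$, gives a bi-Lipschitz map $E_0$ of $\Cy$ with $E_0=u_j$ on $\partial\Cy_0$ and $|\nabla^k(E_0-\id)|\lesssim\Delta^{1-k}/j_0$ in $\Cy_0$ for $k=1,2,3$. In particular $E_0(\Cy_0)=u_j(\Cy_0)$.

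Let $\rho=\J E_0/\fint_{\Cy_0}\J E_0$ in $\Cy_0$, and $\rho=1$ elsewhere. The function $g=\int_0^1(\rho-1)\dd t$ has mean zero on $\Sp$, so the gradient $X$ of its Green potential satisfies $\dv X=g$ and $|X|\lesssim1/j_0$. With $\chi(t)=6t(1-t)$, the field
$$Z=\Big(\chi X,\ \int_0^t(\rho-1-\chi g)\dd t'\Big)\quad\text{on }\Cy_0$$
satisfies $\dv Z=\rho-1$ and $|Z|\lesssim\Delta/j_0$. So Lemma \ref{lem:moser} applies, with a fixed small multiple of $\Delta$ as the gauge, and gives $T$ with $\J T=\rho$. The map $E=E_0\circ T^{-1}$ is $2$-bi-Lipschitz and equals $u_j$ on $\partial\Cy_0$. On $\Cy_0$ it has the constant Jacobian $\fint_{\Cy_0}\J u_j$, which tends to one. Take $u=E^{-1}\circ u_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Call a density $f$ on a domain \emph{attainable} if there is an equicontinuous sequence of bi-Lipschitz self-maps $u_k$ of the domain, equal to the identity on the boundary, such that $\J u_k\to f$ in $L^1$ and all minors of $\D u_k$ are bounded in $L^q$ for every $q<p$. It suffices to show that $f$ is attainable, with bounds depending only on $\Omega,p,q$ and $\Gamma=\|f\|_p$. Indeed, a subsequence then converges uniformly to a map $u$. By Theorem \ref{thm:minors}, both the pointwise and the distributional Jacobian of $u$ equal $f$. The identity $\int\varphi(u_k)\J u_k=\int\varphi$, for continuous $\varphi$, also passes to the limit.

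Attainability is preserved by conjugation with bi-Lipschitz maps of constant Jacobian. Also, if $\Phi$ is a bi-Lipschitz self-map fixing the boundary and $\Phi_*f$ is attainable, then so is $f$.

\textbf{The cylinder.} For the maps of Proposition \ref{prop:cyl}, every minor is $O(1+|\dot u|)$. Averaging over a ball of $\Sp$ of any radius $a\le1$ gives
$$|u(x',t)-u(x',s)|\lesssim a+a^{-d/q}|t-s|^{1-1/q}\|\dot u\|_q,$$
so these maps are equicontinuous. Thus every datum on $\Cy_0$ is attainable.

\textbf{The ball.} Let $\Omega=B_1$ and extend $f$ by zero. In this step the constants may depend on $p$ and $\Gamma$. The set $A=\{f\ge\frac12\}$ has measure at least $c$. By Besicovitch's covering theorem, the points $x\in A$ such that $|A\cap B(x,s)|\le\delta|B(x,s)|$ for some $s\le1$ have measure $O(\delta)$. Using also the maximal theorem, we find $x_0$ with $|x_0|\le1-c$ and
\begin{equation}\label{eq:centre}
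c\le\fint_{B(x_0,s)}f\le\Big(\fint_{B(x_0,s)}f^p\Big)^{1/p}\le C\qquad\text{for }0<s\le1,
\end{equation}
with the usual reading if $p=\infty$. After the change of variables $x\mapsto x+(1-|x|)x_0$ we may assume $x_0=0$.

By \eqref{eq:centre} there is $a\in(0,\frac12)$, depending only on $n,p,\Gamma$, such that each shell $\{a^{i+1}<|x|<a^i\}$ carries at least half of the mass of $B_{a^i}$. Define $\rho_i$ by $|B_{\rho_i}|=\int_{B_{a^i}}f$. Then $\rho_0=1$, $\rho_i$ is comparable with $a^i$, and $c\le\rho_{i+1}/\rho_i\le2^{-1/n}$. Identify the $i$-th shell and the shell $\{\rho_{i+1}<|y|<\rho_i\}$ with $\Cy_0$, using as coordinates the direction and an affine function of the $n$-th power of the radius. These maps have constant Jacobians, and they are uniformly bi-Lipschitz after scaling by $a^i$. By \eqref{eq:centre}, the resulting data on $\Cy_0$ are uniformly bounded in $L^p$.

Define $u_k$ on the first $k$ shells by Proposition \ref{prop:cyl}, with $\delta=1/k$, and let $u_k(x)=\rho_ka^{-k}x$ on $B_{a^k}$. The $L^q$ averages of the minors are uniformly bounded on each piece, and $|u_k(x)|\le C|x|$. Hence $f$ is attainable.

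\textbf{General domains.} Fix a smooth triangulation of $\overline\Omega$, with $n$-simplices $D_i$. As $\Omega$ is connected, there is a diffeomorphism $\Phi$, equal to the identity near $\partial\Omega$, such that the interior of each $\Phi(D_i)$ meets the support of $f$. Choose a smooth $g>0$ with the same integral as $f$ over each $\Phi(D_i)$. By \cite{DM} there is a $C^2$ diffeomorphism $\Psi$ of $\overline\Omega$ with $\J\Psi=g$ and $\Psi=\id$ on $\partial\Omega$. Then $\Psi_*f$ has mean one on each $D_i'=\Psi(\Phi(D_i))$.

Each $D_i'$ is the image of a ball under a bi-Lipschitz map of constant Jacobian. Indeed, the standard simplex, the cube and the ball are related by such maps \cite[Theorem 5.4]{FP}. So $D_i'$ is parametrised by the cube with a positive Lipschitz Jacobian, and this is made constant by the triangular (Knothe) rearrangement, which is bi-Lipschitz. Thus $\Psi_*f$ is attainable on each $D_i'$, hence on $\Omega$, and so $f$ is attainable.

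Finally, the data with $\|f\|_p\le\Gamma$ form a weak-$*$ compact set. So finitely many maps $\Phi$ suffice to make all the masses $\int_{\Phi(D_i)}f$ larger than a fixed positive number. Then $g$ and $\Psi$ can be chosen with uniform bounds, which gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $f\ne0$. Suppose first that $f$ is supported in a ball $B_R$, on which it has mean $m$. Solve \eqref{eq:jac} in $B_R$ with datum $f/m$, extend the solution by $Rx/|x|$, and multiply by $m^{1/n}$. Outside $B_R$ the Jacobian vanishes and the gradient decays like $1/|x|$.

If the support is not compact, split $\R^n$ into a ball and a locally finite sequence of concentric shells, each of positive mass. Apply the Main Theorem on each piece to $f$ divided by its mean. Then compose with the radial stretching whose Jacobian on each piece is that mean.
\end{proof}

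\end{document}
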